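\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}

\newtheorem{theo}{Theorem}
\newtheorem{corr}[theo]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathrm e}\newcommand{\ii}{\mathrm i}\newcommand{\dd}{\mathrm d}
\newcommand{\Pc}{\mathcal P}\newcommand{\Lc}{\mathcal L}\newcommand{\Mc}{\mathcal M}\newcommand{\Nc}{\mathcal N}
\newcommand{\Cc}{\mathcal C}\newcommand{\Ec}{\mathcal E}\newcommand{\Gc}{\mathcal G}\newcommand{\Wc}{\mathcal W}
\newcommand{\Rc}{\mathcal R}\newcommand{\Kc}{\mathcal K}
\newcommand{\nb}{\mathbf n}\newcommand{\ib}{\mathbf i}\newcommand{\ub}{\mathbf u}\newcommand{\zb}{\mathbf z}
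\newcommand{\yb}{\mathbf y}\newcommand{\bb}{\mathbf b}\newcommand{\eps}{\varepsilon}
\newcommand{\wS}{\widetilde\Sigma}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Lip}{Lip}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\title[Uniform asymptotics for prescribed intersection numbers]{Uniform asymptotics for closed geodesics with prescribed intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix finitely many closed geodesics on a closed negatively curved surface. They may cross themselves and each other. We count the primitive closed geodesics of length at most $L$ that meet the $j$-th of them exactly $n_j$ times. When the growth is exponential we obtain a power saving error term, uniformly for $n_1+\dots+n_r\le\delta L$. We also prove a local limit theorem in the interior of the set of possible intersection rates. For one simple geodesic, a single formula holds with relative error $O(1/L)$ from $n=1$ up to any proportion less than one of the largest possible intersection number. The main tool is a Dolgopyat estimate that remains uniform when some weights of the transfer operator vanish.
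\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed connected oriented surface with a smooth metric of negative curvature. Write $\Pc$ for the set of oriented primitive closed geodesics and $\ell(\gamma)$ for the length of $\gamma$. Margulis \cite{Mar} showed that about $\e^{hL}/hL$ elements of $\Pc$ have length at most $L$, where $h$ is the entropy of the geodesic flow. Pollicott and Sharp \cite{PS} added a power saving error term.

Fix primitive closed geodesics $\gamma_{\star,1},\dots,\gamma_{\star,r}$ with distinct images, and let $\ib(\gamma)=(i(\gamma,\gamma_{\star,j}))_{j}$ be the vector of geometric intersection numbers. For $\nb\in\N^r$, where $\N=\{0,1,\dots\}$, put $|\nb|=\sum n_j$ and
$$
N(\nb,L)=\#\{\gamma\in\Pc:\ \ell(\gamma)\le L,\ \ib(\gamma)=\nb\},\qquad
h_\nb=\limsup_{L\to\infty}\frac{\log(1+N(\nb,L))}{L}.
$$
Chaubet \cite[Theorem 1]{Cha} proved that $N(\nb,L)\sim C_\nb L^{d_\nb-1}\e^{h_\nb L}$ when the $\gamma_{\star,j}$ are simple and pairwise disjoint, and $\nb$ is a fixed vector that occurs. Our first result needs no assumption on the curves, has a power saving error term, and lets $\nb$ grow linearly with $L$.

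\begin{theo}\label{thm:small}
The exponents $h_\nb$ take finitely many values, and there are $\delta,\eps>0$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $h_\nb>0$, there is a real polynomial $P_\nb$ with positive leading coefficient such that
$$
N(\nb,L)=\bigl(1+O(\e^{-\eps L})\bigr)\int_1^L P_\nb(t)\,\e^{h_\nb t}\,\frac{\dd t}{t}
$$
as $L\to\infty$, uniformly over all such $\nb$ with $|\nb|\le\delta L$.
\item If $h_\nb=0$, then either $N(\nb,\cdot)$ is bounded, or $N(\nb,L)=C_\nb L^{d}+O_\nb(L^{d-1})$ for some $C_\nb>0$ and some integer $d=d(\nb)\ge1$.
\end{enumerate}
\end{theo}

Larger intersection numbers are described by three objects:
\begin{itemize}
\item the closed convex hull $\Rc\subset\R^r$ of the vectors $\ib(\gamma)/\ell(\gamma)$, $\gamma\in\Pc$;
\item the lattice $\Lambda$ of those $\nb\in\Z^r$ for which some $x\in H_1(\Sigma;\Z/2)$ satisfies $n_j\equiv x\cdot[\gamma_{\star,j}]$ modulo $2$ for all $j$;
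\item for $\ub\in\R^r$, the abscissa of convergence $\sigma(\ub)$ of $\sum_{\gamma\in\Pc}\e^{\ub\cdot\ib(\gamma)-s\ell(\gamma)}$.
\end{itemize}
Note that $N(\nb,L)=0$ if $\nb\notin\Lambda$.

\begin{theo}\label{thm:large}
The function $\sigma$ is real analytic with positive definite Hessian, and $\nabla\sigma$ is a diffeomorphism from $\R^r$ onto the interior of $\Rc$. Let $K$ be a compact subset of this interior. For $\nb\in\Lambda$ with $\nb/L\in K$, define $\ub$ by $\nabla\sigma(\ub)=\nb/L$. Then, uniformly as $L\to\infty$,
$$
N(\nb,L)-N(\nb,L-1)=\frac{1-\e^{-\sigma(\ub)}}{\sigma(\ub)L}\cdot
\frac{[\Z^r:\Lambda]\ \e^{L\sigma(\ub)-\ub\cdot\nb}}{(2\pi L)^{r/2}\sqrt{\det\nabla^2\sigma(\ub)}}\,\bigl(1+O(L^{-1})\bigr),
$$
where $(1-\e^{-\sigma})/\sigma$ means $1$ at $\sigma=0$. If $\sigma>0$ on $(\nabla\sigma)^{-1}(K)$, which is automatic when $h_{\mathbf 0}>0$, then $N(\nb,L)$ is given by the same formula with $1-\e^{-\sigma(\ub)}$ replaced by $1$.
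\end{theo}

Now take $r=1$, and suppose that some component of $\Sigma\setminus\gamma_\star$ is neither a disc nor an annulus. Then
$$
\Rc=[0,\alpha_\star],\qquad \alpha_\star=\sup_{\gamma\in\Pc}\frac{i(\gamma,\gamma_\star)}{\ell(\gamma)},
$$
and $h_n=h_0>0$ for all large $n\in\Lambda$ (Lemma \ref{lem:hn}). So Theorems \ref{thm:small} and \ref{thm:large} together cover $0\le n\le\alpha L$ for every $\alpha<\alpha_\star$. For $n>\alpha_\star L$ there is nothing to count.

When $\gamma_\star$ is simple, the two regimes merge into one formula. Put $q=2$ if $\gamma_\star$ separates and $q=1$ otherwise. Put $p=2$ if $\gamma_\star$ separates $\Sigma$ into two pieces of different entropies and $p=1$ otherwise. Let $h_\star=h_0$, which is the largest entropy of a piece. In this notation, \cite[Theorem 3]{Cha} gives $a_\star>0$ such that, for each fixed $n\in q\N$,
\begin{equation}\label{eq:chaubet}
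N(n,L)\sim\frac qp\,\frac{(a_\star L)^k}{k!}\,\frac{\e^{h_\star L}}{h_\star L},\qquad k=\frac np.
\end{equation}

\begin{theo}\label{thm:simple}
Let $\gamma_\star$ be simple and let $\alpha<\alpha_\star$. Uniformly for $n\in q\N$ with $1\le n\le\alpha L$, we have
$$
N(n,L)=\frac qp\,\frac{k^k\e^{-k}}{k!}\,\sqrt{\frac{p\,\sigma'(u)}{\sigma''(u)}}\ \frac{\e^{L\sigma(u)-nu}}{\sigma(u)L}\,\bigl(1+O(L^{-1})\bigr)
$$
as $L\to\infty$, where $k=n/p$ and $\sigma'(u)=n/L$. Moreover $\sigma(u)=f(\e^{pu})$ for $u$ near $-\infty$, where $f$ is holomorphic near $0$, $f(0)=h_\star$ and $f'(0)=a_\star$.
\end{theo}

\begin{corr}\label{cor:sqrt}
Let $\gamma_\star$ be simple and put $b_\star=f''(0)/(2a_\star^2)$. For $n\in q\N$ with $n=o(L^{2/3})$,
$$
N(n,L)\sim\frac qp\,\frac{(a_\star L)^k}{k!}\,\frac{\e^{h_\star L}}{h_\star L}\ \e^{b_\star k^2/L}.
$$
Thus \eqref{eq:chaubet} persists for $n=o(\sqrt L)$, and it fails for $n\asymp\sqrt L$ unless $b_\star=0$.
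\end{corr}

\begin{rem}
Two regimes are not treated. The first is when $\nb/L$ tends to a nonzero point of $\partial\Rc$ outside the range of Theorem \ref{thm:small}. For $r\ge2$ this includes cases where some $n_j$ stay bounded and others are large multiples of $L$. The second is $|\nb|\to\infty$ with $|\nb|=o(L)$ and $h_\nb=0$, since Theorem \ref{thm:small}(b) is not uniform in $\nb$.
\end{rem}

\subsection*{Strategy of proof}
We refine the Bowen--Series coding so that $\ib(\gamma)$ becomes the sum of a function $\psi\ge0$ over the edges of a loop in a finite graph. The product
$$
\prod_{\gamma\in\Pc}\bigl(1-\zb^{\ib(\gamma)}\e^{-s\ell(\gamma)}\bigr)
$$
is then, up to finitely many factors, the determinant of a transfer operator whose edge weights $\zb^{\psi(e)}$ are polynomial in $\zb$. The numbers $N(\nb,L)$ are recovered by Cauchy's formula.

Small values of $|\nb|/L$ correspond to $\zb$ near $0$. There the graph falls apart into several pieces, and the Gibbs measures lose the uniform doubling property on which the usual Dolgopyat argument rests. Proposition \ref{prop:dolgo} gives a high frequency bound in a full neighbourhood of such a degenerate point. We look for cancellation only while an orbit is in a piece of maximal pressure. A supermartingale bound and a large deviation bound show that this happens often enough.

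\subsection*{Related works}
The closest work is \cite{Cha}, which uses a scattering operator and Pollicott--Ruelle resonances. Theorems \ref{thm:small} and \ref{thm:large} do not depend on it. In Theorem \ref{thm:simple} we use \eqref{eq:chaubet} for $n\le2$, to identify the first Taylor coefficients of the zeros of the determinant. The passage from \eqref{eq:chaubet} to Theorem \ref{thm:simple} is modelled on Selberg's treatment \cite{Sel} of integers with a given number of prime factors.

The cancellation mechanism of \S\ref{sec:dolgo} is due to Dolgopyat \cite{Dol}. It was adapted to open systems by Naud \cite{Nau} and Stoyanov \cite{Sto}, and the use of a metric built from cylinders follows \cite{Sto}. Petkov and Stoyanov \cite{PeS} allow two complex parameters, with nonvanishing weights.

Local limit theorems for H\"older observables along periodic orbits go back to Lalley \cite{Lal} and Babillot--Ledrappier \cite{BL}. Once Proposition \ref{prop:psi} is known, the main term in Theorem \ref{thm:large} is within reach of their methods. Cantrell and Pollicott \cite{CP} used the Bowen--Series coding in variable curvature and a zeta function in two variables to study word length. Cantrell and Reyes \cite{CR} proved large deviation results for intersection numbers by means of dual cube complexes, and the cocycle in \S\ref{subsec:walls} is the combinatorial Busemann cocycle of such a complex. See also \cite{Can} for a recent local limit theorem on translation surfaces.

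\subsection*{Organization of the paper}
The coding is built in \S\ref{sec:geo}. Transfer operators and their determinants are introduced in \S\ref{sec:transfer}, and \S\ref{sec:dolgo} contains the high frequency bound. In \S\ref{sec:tauber} we deduce a prime geodesic theorem with complex weights. The three theorems are proved in \S\S\ref{sec:small}--\ref{sec:simple}.

\section{Geometrical preliminaries}\label{sec:geo}

Write $\Sigma=\Gamma\backslash\wS$. For $g\in\Gamma\setminus\{1\}$, let $g_+$ and $g_-$ be its attracting and repelling points in $\partial\wS$. Let $\ell(g)$ and $\ib(g)$ be the length and the intersection vector of the associated closed geodesic. The stabilizer of a point of $\partial\wS$ is trivial or cyclic.

A \emph{wall} is a lift of some $\gamma_{\star,j}$, viewed as an unoriented line. The walls form a locally finite family, and distinct walls have no common endpoint. Fix $o\in\wS$ on no wall.

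\subsection{The boundary at infinity}
Identify $\partial\wS$ with the unit circle of $T_o\wS$, and write $|I|$ for the length of an arc. Let $\mathsf v(p,\xi)$ be the unit vector at $p$ pointing to $\xi$. The weak stable foliation of the geodesic flow is $C^{1+\alpha}$ for some $\alpha>0$ \cite{HK}, and it is transverse to the fibres. Hence $\mathsf v$ is $C^{1+\alpha}$, the derivative $\partial_\xi\mathsf v$ never vanishes, and $\Gamma$ acts on $\partial\wS$ by orientation preserving $C^{1+\alpha}$ diffeomorphisms.

The Busemann cocycle $B_\xi(p,p')=\lim_{y\to\xi}(\operatorname{dist}(p,y)-\operatorname{dist}(p',y))$ has gradient $-\mathsf v(p,\xi)$ in $p$. So it is $C^1$ in $\xi$, and
\begin{equation}\label{eq:F}
F(p,\xi):=\partial_\xi B_\xi(p,o)\quad\text{satisfies}\quad\nabla_pF=-\partial_\xi\mathsf v(p,\xi).
\end{equation}

\subsection{The Bowen--Series coding}
Realize $\Gamma$ as the Fuchsian group of the regular polygon with $4\operatorname{genus}(\Sigma)$ sides. There is an equivariant bi-H\"older homeomorphism $\partial\mathbb H^2\to\partial\wS$, and we identify the two circles. We use the following classical result \cite{BS,Ser,Mor}; see also \cite[\S2.1]{CP}.

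\begin{prop}\label{prop:BS}
There are a finite partition of the circle into half-open arcs, with closures $I_a$, and elements $g_a\in\Gamma$, such that the map $T$ equal to $g_a^{-1}$ on the arc $a$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Each $g_a^{-1}I_a$ is a union of arcs $I_b$, the transition matrix is irreducible, and an iterate of $T$ is uniformly expanding on $\partial\mathbb H^2$.
\item Outside a countable set, two points $\xi,\xi'$ lie in the same $\Gamma$-orbit if and only if $T^m\xi=T^n\xi'$ for some $m,n\ge0$.
\item To a periodic orbit of least period $n$, with $T^n$ given by $g^{-1}$ at one of its points, associate the conjugacy class of $g$. Up to finitely many exceptions on each side, this is a bijection onto the primitive conjugacy classes of $\Gamma$.
\end{enumerate}
\end{prop}

These properties survive if we add to the endpoints of the partition a finite set that is forward invariant under $T$.

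Let $\Gc$ be the directed graph whose vertices are the arcs, with an edge $e$ from $e^-=a$ to $e^+=b$ whenever $g_aI_b\subset I_a$. Put $g_e=g_a$, and let $\Ec$ be the set of edges. For a path $w=e_1\cdots e_n$ from $w^-$ to $w^+$, set
$$
|w|=n,\qquad g_w=g_{e_1}\cdots g_{e_n},\qquad I_w=g_wI_{w^+},\qquad \tau_w(\xi)=B_\xi(g_w^{-1}o,o)\quad(\xi\in I_{w^+}).
$$
Vertices count as paths with $|w|=0$. The arcs $I_w$ with $|w|=n$ have disjoint interiors, and $\tau_{vw}=\tau_v\circ g_w+\tau_w$.

By (i) and the H\"older property, there is $\theta\in(0,1)$ with $|I_w|\le C\theta^{|w|}$. The chain rule and the $C^{1+\alpha}$ regularity then give, uniformly in the paths,
\begin{equation}\label{eq:dist}
g_w'\asymp|I_w|\ \text{ and }\ |\tau_w'|\le C\ \text{ on }I_{w^+},\qquad |I_{vw}|\asymp|I_v|\,|I_w|.
\end{equation}

Let $X$ be the space of infinite paths $x=x_1x_2\cdots$, with shift $S$. Let $[w]$ be the set of paths beginning with $w$, and $X_a=[a]$. Define $\pi(x)$ as the unique point of $\bigcap_nI_{x_1\cdots x_n}$, and call $x$ a \emph{code} of $\pi(x)$. Each point has one or two codes. It has only one unless its orbit meets an endpoint of the partition.

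A \emph{loop} is a path with $|w|\ge1$ and $w^-=w^+$. For a loop, $\pi(www\cdots)=(g_w)_+$, and the value of $\tau_w$ at this point is $\ell(w):=\ell(g_w)$. Lengths for the two metrics are comparable, so $\ell(w)\asymp|w|$ by (i). A \emph{cycle} is a loop up to rotation. Let $\Wc$ be the set of primitive cycles. By (iii),
\begin{equation}\label{eq:bij}
w\mapsto[g_w]\ \text{ is a bijection }\Wc\to\Pc,\text{ up to finitely many exceptions on each side.}
\end{equation}

\begin{lemm}\label{lem:periodic}
For $g\ne1$, every code of $g_+$ is eventually periodic. In particular, every closed geodesic has an iterate that is represented by a loop.
\end{lemm}

\begin{proof}
Choose $k$ such that $g_w'\le1/4$ on $I_{w^+}$ whenever $|w|=k$. Then $g_w'\le1/2$ on the $\delta$-neighbourhood of $I_{w^+}$, for some $\delta>0$. By iteration, the image of the $\delta$-neighbourhood of $I_{w^+}$ under $g_w$ has length tending to $0$ as $|w|\to\infty$.

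So if $w$ is a long prefix of a code $x$ of $g_+$, the points $g_w^{-1}g_-$ and $g_w^{-1}g_+=\pi(S^{|w|}x)$ are at least $\delta$ apart. Only finitely many translates of the axis of $g$ have endpoints that far apart. Hence $\{S^nx\}$ is finite. If $x=vww\cdots$, then $g_vg_wg_v^{-1}$ has attracting point $g_+$, which gives the last claim.
\end{proof}

\subsection{Non-integrability}
A \emph{component} of a subgraph of $\Gc$ is a maximal strongly connected subgraph of it with at least one edge. It is \emph{elementary} if it is a single simple cycle. In a non-elementary component, each vertex carries two distinct loops with the same number of edges.

\begin{lemm}\label{lem:uni}
Let $v_1\ne v_2$ be loops at $a$ with $|v_1|=|v_2|$. There is $\kappa>0$ such that $|\tau_{v_1^k}'-\tau_{v_2^k}'|\ge\kappa$ on $I_a$ for all large $k$.
\end{lemm}

\begin{proof}
The arcs $I_{v_1v_2}$ and $I_{v_2v_1}$ differ, so $g_{v_1}$ and $g_{v_2}$ do not commute. Hence their repelling points $\zeta_1,\zeta_2$ are distinct. These points lie outside $I_a$, because $g_{v_j}^kI_a$ shrinks to the attracting point.

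By \eqref{eq:F}, the gradient of $F(\cdot,\xi)$ is nonzero and orthogonal to $\mathsf v(\cdot,\xi)$. So $F(\cdot,\xi)$ is constant on each geodesic ending at $\xi$, and strictly monotone along each horocycle centred at $\xi$. Its value $\Phi(\zeta,\xi)$ on the geodesic from $\zeta$ to $\xi$ is therefore injective in $\zeta$. It is also continuous in $(\zeta,\xi)$.

Since $g_{v_j}^{-k}o\to\zeta_j$, we have $\tau'_{v_j^k}(\xi)=F(g_{v_j}^{-k}o,\xi)\to\Phi(\zeta_j,\xi)$ uniformly on $I_a$. The two limits are continuous and nowhere equal.
\end{proof}

\subsection{Intersection numbers as sums over edges}\label{subsec:walls}

\begin{prop}\label{prop:psi}
After a refinement of the partition, there is $\psi:\Ec\to\N^r$ such that $\psi(w):=\sum_k\psi(e_k)$ equals $\ib(g_w)$ for every loop $w=e_1\cdots e_n$. The vectors $\psi(w)$, for $w$ a loop, generate the group $\Lambda$.
\end{prop}

\begin{proof}
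Let $p,p'$ lie on no wall, and let $\xi$ be an endpoint of no wall. Define $\bb_\xi(p,p')\in\Z^r$ as follows. Its $j$-th entry counts the lifts of $\gamma_{\star,j}$ that separate $p$ from $p'$, with sign $+$ if $\xi$ is on the side of $p'$ and sign $-$ otherwise. Then
$$
\bb_\xi(p,p'')=\bb_\xi(p,p')+\bb_\xi(p',p''),\qquad \bb_{g\xi}(gp,gp')=\bb_\xi(p,p').
$$
As a function of $\xi$, it is a step function. It jumps only at the endpoints of the walls separating $p$ from $p'$. For a lift of $\gamma_{\star,j}$ the jump is $\pm2\mathbf e_j$, where $\mathbf e_j$ is the $j$-th basis vector.

We claim that for $g\ne1$,
\begin{equation}\label{eq:lim}
\bb_\xi(o,go)=\ib(g)\quad\text{for $\xi$ close to $g_+$, on either side.}
\end{equation}
Take $p$ very close to a generic point $p_0$ of the axis of $g$. The walls separating $p$ from $gp$ are those that cross $[p_0,gp_0]$ transversally, and each has $g_+$ strictly on the side of $gp$. So $\bb_\xi(p,gp)=\ib(g)$ for $\xi$ near $g_+$. Now
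$$
\bb_\xi(o,go)=\bb_\xi(o,p)+\bb_\xi(p,gp)-\bb_{g^{-1}\xi}(o,p).
$$
The first and last terms cancel, because $\xi$ and $g^{-1}\xi$ approach $g_+$ from the same side. This proves \eqref{eq:lim}.

Finitely many walls separate $o$ from one of the points $g_ao$. By Lemma \ref{lem:periodic} their endpoints have finite forward orbits, which we add to the partition. Then $\bb_\xi(o,g_eo)$ takes a constant value $\psi^0(e)$ inside $I_{e^-}$. So $\psi^0(w)=\bb_\xi(o,g_wo)$ for all $\xi\in I_w$ outside a countable set. If $w$ is a loop, $I_w$ contains $(g_w)_+$, and \eqref{eq:lim} gives $\psi^0(w)=\ib(g_w)$.

In particular, every loop has nonnegative sums. So the minimum $\omega_j(a)$ of $\psi^0_j$ over the paths from a fixed vertex to $a$ exists. The function $\psi_j(e)=\psi_j^0(e)+\omega_j(e^-)-\omega_j(e^+)$ is nonnegative and has the same sums over loops.

It remains to identify the group $\Lambda'$ generated by these sums. Clearly $\Lambda'\subset\Lambda$. Let $\chi$ be a unitary character of $\Z^r$ that is trivial on $\Lambda'$. As $\Gc$ is strongly connected, $\chi(\psi^0(e))=U(e^+)/U(e^-)$ for some function $U$ on the vertices. We view $U$ as a step function on the circle. We claim that for every $g\in\Gamma$ and all $\xi$ outside a countable set,
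\begin{equation}\label{eq:cob}
\chi\bigl(\bb_\xi(o,go)\bigr)=U(g^{-1}\xi)/U(\xi).
\end{equation}
This is clear when $g=g_w$ and $w$ is a prefix of the code of $\xi$. In general we may assume that $\xi$ has trivial stabilizer. Then Proposition \ref{prop:BS}(ii) gives $g=g_wg_{w'}^{-1}$, where $w$ and $w'$ are prefixes of the codes of $\xi$ and $g^{-1}\xi$. The cocycle relation yields \eqref{eq:cob}.

Letting $\xi\to g_+$ in \eqref{eq:cob} gives $\chi(\ib(g))=1$. Next, pick a lift $W$ of $\gamma_{\star,j}$ with an endpoint $\zeta$ that is not an endpoint of the partition. The elements $g$ for which $g^{-1}\zeta$ is an endpoint of the partition form finitely many cosets of the stabilizer of $W$. For these, $go$ stays within bounded distance of $W$. So we can choose $g$ outside this set with $W$ separating $o$ from $go$. When $\xi$ crosses $\zeta$, the right side of \eqref{eq:cob} does not change, so $\chi(2\mathbf e_j)=1$.

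The vectors $\ib(g)$ and $2\mathbf e_j$ generate $\Lambda$. Hence $\chi$ is trivial on $\Lambda$, and $\Lambda'=\Lambda$.
\end{proof}

From now on $\Gc$ is the refined graph. We call $\psi(w)$ the \emph{weight} of $w$.

\section{The transfer operator}\label{sec:transfer}

\subsection{First definitions}
For distinct $x,y$ in the same $X_a$, put $d(x,y)=|I_w|$, where $w$ is their longest common prefix. This is an ultrametric on each $X_a$. Write $\tau_w(x)$ for $\tau_w(\pi x)$. By \eqref{eq:dist} there is $C_0\ge1$ with $|\tau_w'|\le C_0$ and
\begin{equation}\label{eq:contr}
d(wx,wy)\le C_0\theta^{|w|}d(x,y),\qquad|\tau_w(x)-\tau_w(y)|\le C_0\,d(x,y)\qquad(x,y\in X_{w^+}).
\end{equation}
We use the norm $\|f\|=\|f\|_\infty+\Lip f$, where $\Lip f$ only involves pairs of points in the same $X_a$. For $s\in\C$ and $c\in\C^\Ec$, define
$$
\Lc_{s,c}f(x)=\sum_{e^+=a}c_e\,\e^{-s\tau_e(x)}f(ex),\qquad x\in X_a .
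$$
We write $c_w=\prod c_{e_k}$ and $|c|=(|c_e|)_e$. Entries of $c$ may vanish.

For real $\sigma$, the \emph{pressure} is
$$
\Pr(\sigma,c)=\inf_{N\ge1}\frac1N\log\|\Lc_{\sigma,|c|}^N1\|_\infty\in[-\infty,\infty).
$$
By submultiplicativity it is upper semicontinuous. Moreover, if $\Pr<A$ at a point, then $\|\Lc^N_{\sigma,|c|}1\|_\infty\le C\e^{AN}$ uniformly near that point.

We use the standard theory of H\"older potentials on irreducible subshifts \cite{PP}. The number $\Pr(\sigma,c)$ is the maximum of $\Pr(\sigma,c1_\Cc)$ over the components $\Cc$ of the support of $c$. Each of these is the topological pressure of $\log|c|-\sigma\tau$ on the subshift $X_\Cc$ of paths in $\Cc$. It is also the growth rate of the corresponding sums over loops. Since $\ell(w)\asymp|w|$, it decreases strictly from $+\infty$ to $-\infty$ as $\sigma$ increases.

A pair $(\bar\sigma,\bar c)\in\R\times[0,\infty)^\Ec$ is \emph{critical} if $\Pr(\bar\sigma,\bar c)=0$ and every component $\Cc$ of the support of $\bar c$ with $\Pr(\bar\sigma,\bar c1_\Cc)=0$ is non-elementary. These components, and their vertices, are called \emph{dominant}.

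\subsection{The determinant}
When $\Pr(\Re s,c)<0$, set
$$
D(s,c)=\prod_{w\in\Wc}\bigl(1-c_w\e^{-s\ell(w)}\bigr)=\exp\Bigl(-\sum_{N\ge1}\frac{Z_N}N\Bigr),\qquad
Z_N=\sum_{\substack{w\text{ loop}\\|w|=N}}c_w\e^{-s\ell(w)}.
$$
The next lemma is due in essence to Haydn \cite{Hay} and Ruelle \cite{Rue}. We include a proof because we allow zero weights.

\begin{lemm}\label{lem:det}
The function $D$ extends holomorphically to the open set $\{\theta\,\e^{\Pr(\Re s,c)}<1\}$. Locally it is a nonvanishing holomorphic function times $\det(1-\Pi\Lc_{s,c})$, where $\Pi$ is a finite rank spectral projector containing all eigenvalues of modulus at least $1$. Moreover, for $\Re s$ bounded,
\begin{equation}\label{eq:ZN}
|Z_N|\le C(1+|s|)\sum_{m=0}^N\|\Lc_{s,c}^{N-m}\|\ \theta^m\|\Lc^m_{\Re s,|c|}1\|_\infty .
\end{equation}
\end{lemm}

\begin{proof}
Write $\Lc=\Lc_{s,c}$ and $\rho_m=(1+|s|)\theta^m\|\Lc^m_{\Re s,|c|}1\|_\infty$. Choose $x_w\in[w]$ for each path $w$, with $x_w=www\cdots$ for loops. Put $E_Nf=\sum_{|w|=N}f(x_w)1_{[w]}$. Then
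$$
\tr(\Lc^NE_N)=\sum_{|w|=N}(\Lc^N1_{[w]})(x_w)=Z_N,
$$
and \eqref{eq:contr} gives $\|\Lc^N(1-E_N)\|\le C\rho_N$. So the essential spectral radius of $\Lc$ is at most $\theta\e^{\Pr}$.

Let $\hat w$ be $w$ without its last edge. Put $Q_0=E_0$, and for $m\ge1$,
$$
Q_mf=\Lc^m(E_m-E_{m-1})f=\sum_{|w|=m}\bigl(f(x_w)-f(x_{\hat w})\bigr)\Lc^m1_{[w]}.
$$
By \eqref{eq:contr}, $Q_m$ has nuclear norm at most $C\rho_m$. Since $\Lc^NE_N=\sum_{m\le N}\Lc^{N-m}Q_m$, we obtain \eqref{eq:ZN}.

Near a given $(s,c)$, choose $\kappa\in(\theta\e^{\Pr},1)$ such that no eigenvalue has modulus $\kappa$. Let $\Pi$ project on the eigenvalues of larger modulus; it depends holomorphically on $(s,c)$. Then
$$
Z_N-\tr(\Pi\Lc^N)=\tr\bigl(\Pi\Lc^N(E_N-1)\bigr)+\sum_{m\le N}\tr\bigl((1-\Pi)\Lc^{N-m}Q_m\bigr)=O(N\kappa^N)
$$
locally uniformly. The holomorphic function
$$
\det(1-\Pi\Lc)\exp\Bigl(-\sum_N\frac{Z_N-\tr(\Pi\Lc^N)}N\Bigr)
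$$
does not depend on $\kappa$, and it equals $D$ when $\Pr<0$.
\end{proof}

If $(\bar\sigma,\bar c)$ is critical, then $-\log D(\cdot,\bar c)$ is a Dirichlet series with nonnegative coefficients and abscissa $\bar\sigma$. By Landau's theorem it is singular at $\bar\sigma$. Hence
\begin{equation}\label{eq:zero}
D(\bar\sigma,\bar c)=0 .
\end{equation}

\section{High frequency bounds with vanishing weights}\label{sec:dolgo}

\begin{prop}\label{prop:dolgo}
Let $(\bar\sigma,\bar c)$ be critical. There are $\eps,t_0,M>0$ such that
$$
\|\Lc_{s,c}^N\|\le|\Im s|^M\e^{-\eps N}\qquad(N\ge0)
$$
whenever $|\Re s-\bar\sigma|\le\eps$, $|\Im s|\ge t_0$, and $|c_e|\le\bar c_e+\eps$ for all $e$. On this set $D$ has no zero, and $\log D=O(|\Im s|^{M+1})$.
\end{prop}

The last sentence follows from the operator bound and \eqref{eq:ZN}, after decreasing $\eps$. We now prove the operator bound. Write $\Lc=\Lc_{s,c}$ and $t=\Im s$, with $|t|$ large.

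\subsection{A majorant}
Let $\eps_1\in(0,1]$, to be fixed at the end. Until then, \emph{no constant depends on $\eps_1$}.

Let $\Mc=\Lc_{\bar\sigma,\bar c+\eps_1}$, and write $\Mc^Nf(x)=\sum_{|w|=N}\mathsf m_w(x)f(wx)$. If $\eps$ is small in terms of $\eps_1$, then $|c_w\e^{-s\tau_w}|\le\mathsf m_w$. By \eqref{eq:contr}, for $x,y\in X_{w^+}$ and $d=d(x,y)$,
\begin{equation}\label{eq:C1}
\mathsf m_w(y)\le\min(C_1,\e^{C_1d})\,\mathsf m_w(x),\qquad
|c_w|\,|\e^{-s\tau_w(x)}-\e^{-s\tau_w(y)}|\le C_1|t|d\,\mathsf m_w(x).
\end{equation}

All weights of $\Mc$ are positive. So the Ruelle--Perron--Frobenius theorem gives $\lambda\in[1,C]$, a function $\phi>0$ and a measure $\nu$ such that $\Mc\phi=\lambda\phi$, $\Mc^*\nu=\lambda\nu$, and $\mu=\phi\nu$ is a probability. Iterating $\Mc\phi=\lambda\phi$ and using \eqref{eq:C1} shows that $\phi(y)\le C_1\phi(x)$ when $x,y$ lie in the same $X_a$.

Put $\Nc f=(\lambda\phi)^{-1}\Mc(\phi f)$, so that $\Nc1=1$ and $\Nc^*\mu=\mu$. Let $y$ be a loop at $a$ inside a dominant component. There is $\varpi>0$, depending only on $|y|$, such that
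\begin{equation}\label{eq:loops}
\Nc^{|y|}1_{[y]}\ge\varpi\ \text{ on }X_a,\qquad \mu[vy]\ge\varpi\,\mu[v]\ \text{ for every path $v$ ending at $a$}.
\end{equation}
Indeed, $\mathsf m_y$ is bounded below independently of $\eps_1$, the points $x$ and $yx$ lie in the same $X_a$, and $\nu[w]=\lambda^{-|w|}\int_{X_{w^+}}\mathsf m_w\,\dd\nu$.

\subsection{Cancellation}
A \emph{cell} is a path $u$ with $|I_u|\le(2C_0|t|)^{-1}$ such that no proper prefix of $u$ has this property. The cylinders of the cells partition $X$. Every cell satisfies $|I_u|\asymp|t|^{-1}$ and $|u|\le C\log|t|$. A cell is \emph{active} if both $u^-$ and $u^+$ are dominant.

At each dominant vertex $a$ we fix two pairs of loops in its component.
\begin{itemize}
\item Loops $y_{a,1},y_{a,2}$ whose closed arcs are disjoint. To find them, take four loops with the same number of edges and keep the leftmost and the rightmost. Let $n_*$ bound their number of edges.
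\item Loops $w_{a,1},w_{a,2}$ with $N_0$ edges and $|\tau'_{w_{a,1}}-\tau'_{w_{a,2}}|\ge\kappa$ on $I_a$. By Lemma \ref{lem:uni}, $N_0$ can be taken arbitrarily large, with $\kappa$ independent of $N_0$.
\end{itemize}
For an active cell $u$, write $w_j=w_{u^-,j}$, $y_i=y_{u^+,i}$ and $\Theta=t(\tau_{w_1}-\tau_{w_2})$. By \eqref{eq:dist}, the arcs $I_{uy_1}$ and $I_{uy_2}$ are separated inside $I_u$ by a gap of length $\asymp|t|^{-1}$. So there is $\kappa_1>0$, independent of $N_0$, such that
\begin{equation}\label{eq:phase}
\kappa_1\le|\Theta(x)-\Theta(x')|\le1\qquad(x\in[uy_1],\ x'\in[uy_2]).
\end{equation}

Put $A=4C_1$. Let $\Kc$ be the set of pairs $(f,H)$ with $H>0$ such that, for $x,y$ in the same $X_a$,
$$
|f|\le H,\qquad|f(x)-f(y)|\le A|t|\,d(x,y)H(x),\qquad H(x)\le\e^{A|t|d(x,y)}H(y).
$$

\begin{lemm}\label{lem:step}
If $N_0$ is large, there is $\eta\in(0,1/4]$ with the following property. Given $(f,H)\in\Kc$, one can select $w(u)\in\{w_1,w_2\}$ and $y(u)\in\{y_1,y_2\}$ for each active cell $u$, so that
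$$
\bigl(\Lc^{N_0}f,\ \Mc^{N_0}(\chi H)\bigr)\in\Kc,
$$
where $\chi=1-\eta$ on $\bigcup_u[w(u)\,u\,y(u)]$ and $\chi=1$ elsewhere.
\end{lemm}

\begin{proof}
We first check the two regularity conditions, for an arbitrary selection. If $\chi(x)\ne\chi(y)$, then $d(x,y)\ge C(N_0)^{-1}|t|^{-1}$. So for $\eta$ small we have $\chi(x)\le\e^{A|t|d(x,y)}\chi(y)$.

Put $H_1=\Mc^{N_0}(\chi H)$, so that $H_1\ge\frac12\Mc^{N_0}H$. With $d=d(x,y)$, the bounds \eqref{eq:contr} and \eqref{eq:C1} give
\begin{align*}
H_1(x)&\le\exp\bigl((C_1+2A|t|C_0\theta^{N_0})d\bigr)H_1(y),\\
|\Lc^{N_0}f(x)-\Lc^{N_0}f(y)|&\le2C_1(1+AC_0\theta^{N_0})|t|d\,H_1(x).
\end{align*}
Both conditions follow for $N_0$ large.

It remains to select so that $|\Lc^{N_0}f|\le H_1$. Fix an active cell $u$. For $x\in[u]$, put
$$
T_j(x)=c_{w_j}\e^{-s\tau_{w_j}(x)}f(w_jx),\qquad m_j(x)=\mathsf m_{w_j}(x)H(w_jx).
$$
Then $|T_j|\le m_j$. It suffices to find $i,j$ such that
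\begin{equation}\label{eq:want}
|T_1+T_2|\le m_1+m_2-\eta\,m_j\quad\text{on }[uy_i],
\end{equation}
and to select $w(u)=w_j$ and $y(u)=y_i$.

Let $\omega=A\theta^{N_0}$, which is as small as we wish. For $x,y\in[w_ju]$ we have $|f(x)-f(y)|\le\omega H(x)$ and $H(x)\le\e^\omega H(y)$.

Suppose that, for some $j$, either $c_{w_j}=0$ or $|f|\le H/2$ at some point of $[w_ju]$. Then $|T_j|\le\frac34m_j$ on all of $[u]$, and \eqref{eq:want} holds.

Otherwise, the argument of $f$ varies by at most $4\omega$ on each $[w_ju]$. Take $N_0$ so large that $8\omega\le\kappa_1/2$. By \eqref{eq:phase}, the values of $\arg(T_1/T_2)$ at a point of $[uy_1]$ and at a point of $[uy_2]$ are at least $\kappa_1/2$ apart in $\R/2\pi\Z$. So on one of these two cylinders, the angle between $T_1$ and $T_2$ is everywhere at least $\kappa_1/4$.

The ratio $m_1/m_2$ varies by a factor at most $2$ on $[u]$. So for one index, say $j=1$, we have $m_1\le2m_2$ on $[u]$. By convexity in $(|T_1|,|T_2|)$, on the chosen cylinder
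$$
|T_1+T_2|\le\max\bigl(m_1,\ m_2,\ |m_1\e^{\ii\kappa_1/4}+m_2|\bigr).
$$
Finally,
$$
m_1+m_2-|m_1\e^{\ii\kappa_1/4}+m_2|\ge\frac{m_1m_2}{m_1+m_2}\Bigl(1-\cos\frac{\kappa_1}4\Bigr)\ge\frac{m_1}3\Bigl(1-\cos\frac{\kappa_1}4\Bigr).
$$
This gives \eqref{eq:want} for $\eta$ small.
\end{proof}

\subsection{Iteration}
Let $\|f\|\le1$ and $H_0=1$. Lemma \ref{lem:step} yields functions $\chi_k$ and $H_{k+1}=\Mc^{N_0}(\chi_kH_k)$ such that $(\Lc^{kN_0}f,H_k)\in\Kc$ for all $k$. Let $\Omega_k$ be the union of the cylinders $[u\,y(u)]$ selected at step $k$.

Write $H_k=\lambda^{kN_0}\phi\,G_k$, so that $G_{k+1}=\Nc^{N_0}(\chi_kG_k)$. By Cauchy--Schwarz and the first part of \eqref{eq:loops}, there is $\eta_1\in(0,1)$ such that
$$
G_{k+1}^2\le\Nc^{N_0}(\chi_k^2)\,\Nc^{N_0}(G_k^2)\le(1-\eta_11_{\Omega_k})\,\Nc^{N_0}(G_k^2).
$$
Iterating and using $\Nc^*\mu=\mu$, we get
\begin{equation}\label{eq:L2}
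\int G_k^2\,\dd\mu\le\|G_0\|_\infty^2\int(1-\eta_1)^{J}\dd\mu,\qquad J(x)=\#\{1\le j\le k:\ S^{jN_0}x\in\Omega_{j-1}\}.
\end{equation}

Let $u_j(x)$ be the cell with which $S^{jN_0}x$ begins, and put $n_j=jN_0+|u_j|$. This is a stopping time. If $N_0$ is large, then
\begin{equation}\label{eq:spacing}
n_{j+1}>n_j+n_*.
\end{equation}
Indeed, consider paths that start at the edge $x_{jN_0+1}$. The one ending at $x_{n_{j+1}}$ has an arc of length at most $C\theta^{N_0}|t|^{-1}$. The one ending at $x_{n_j+n_*}$ has an arc of length at least $C^{-1}|t|^{-1}$. Here $C$ does not depend on $N_0$, so the first path is the longer one. We now fix $N_0$, and with it $\eta$ and $\eta_1$.

Let $\mathcal F_j$ be the $\sigma$-algebra generated by the prefix $x_1\cdots x_{n_j}$. Whether $u_j$ is active is $\mathcal F_j$-measurable. By \eqref{eq:spacing}, the event $\{S^{jN_0}x\in\Omega_{j-1}\}$ is $\mathcal F_{j+1}$-measurable. When $u_j$ is active, the second part of \eqref{eq:loops} shows that this event has conditional probability at least some $\varpi_0>0$ given $\mathcal F_j$.

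Let $Y$ be the number of $j\in\{1,\dots,k\}$ for which $u_j$ is active. For $0<\beta\le\varpi_0\eta_1$ we have $(1-\varpi_0\eta_1)\e^\beta\le1$. Successive conditioning therefore gives $\int(1-\eta_1)^{2J}\e^{\beta Y}\dd\mu\le1$. By Cauchy--Schwarz,
\begin{equation}\label{eq:mart}
\int(1-\eta_1)^J\dd\mu\le\Bigl(\int\e^{-\beta Y}\dd\mu\Bigr)^{1/2}.
\end{equation}

It remains to show that $Y$ is usually large. Let $n=kN_0+\lceil C\log|t|\rceil$, with $C$ so large that $n>n_k$. Let $Y'$ count the $m\le n$ for which $x_m^-$ is not dominant. The times $jN_0$ are distinct, and so are the times $n_j$. Hence $Y\ge k-2Y'$.

Put $c'_e=(\bar c_e+\eps_1)\e^{2\beta}$ if $e^-$ is not dominant, and $c_e'=\bar c_e+\eps_1$ otherwise. Then
$$
\int\e^{2\beta Y'}\dd\mu=\lambda^{-n}\int\Lc^n_{\bar\sigma,c'}\phi\ \dd\nu .
$$
The non-dominant components of the support of $\bar c$ have negative pressure. So we can fix $\beta$ small enough that $\Pr(\bar\sigma,c')=0$ when $\eps_1$ is replaced by $0$. By upper semicontinuity, we can then fix $\eps_1>0$ such that
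$$
\log\lambda\le\Pr(\bar\sigma,c')<\frac{\beta}{10N_0}.
$$
From here on, constants may depend on $\eps_1$. We obtain $\int\e^{-\beta Y}\dd\mu\le|t|^C\e^{-9\beta k/10}$. By \eqref{eq:L2} and \eqref{eq:mart}, $\int G_k^2\dd\mu\le|t|^C\e^{-9\beta k/20}$.

Each cell has measure at least $|t|^{-C}$, and $G_k$ varies by a bounded factor on it. Therefore
$$
\|H_k\|_\infty\le|t|^C\e^{\beta k/10-9\beta k/40}=|t|^C\e^{-\beta k/8}.
$$
The definition of $\Kc$ gives $\|\Lc^{kN_0}f\|\le(1+A|t|)\|H_k\|_\infty$. Since $\|\Lc^j\|\le C|t|$ for $j<N_0$, Proposition \ref{prop:dolgo} follows. \qed

\section{A Tauberian argument}\label{sec:tauber}

\begin{lemm}\label{lem:line}
Let $c\in\C^\Ec$ be such that $(\bar\sigma,|c|)$ is critical, and suppose that $D(\bar\sigma+\ii t,c)=0$. Then $t=0$, and there is a dominant component in which every loop $w$ has $c_w>0$.
\end{lemm}

\begin{proof}
We have $D(s,c)=\prod_\Cc D(s,c1_\Cc)$, and the non-dominant factors do not vanish on the line $\Re s=\bar\sigma$. So we may assume that the support of $c$ is one dominant component $\Cc$. By Lemma \ref{lem:det} there is $f\ne0$ with $\Lc_{\bar\sigma+\ii t,c}f=f$.

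If $f$ vanished on $X_\Cc$, then $|f|\le C\theta^N\|\Lc^N_{\bar\sigma,|c|}1\|_\infty\to0$, which is absurd. On $X_\Cc$ we have $|f|\le\Lc_{\bar\sigma,|c|}|f|$. Integrating against the eigenmeasure, which has full support in $X_\Cc$, gives equality. By irreducibility, $f$ has no zero on $X_\Cc$. Equality in the triangle inequality, applied at periodic points, then shows that $c_w\e^{-\ii t\ell(w)}>0$ for every loop $w$ of $\Cc$.

Put $c_e^{(k)}=|c_e|(c_e/|c_e|)^k$ on $\Cc$, and $c_e^{(k)}=0$ elsewhere. Then $D(s+\ii kt,c^{(k)})=D(s,|c|)$, which vanishes at $s=\bar\sigma$ by \eqref{eq:zero}. For large $k$ this contradicts Proposition \ref{prop:dolgo}, unless $t=0$.
\end{proof}

\begin{prop}\label{prop:count}
Let $c^0\in\C^\Ec$ be such that $(\bar\sigma,|c^0|)$ is critical. Let $m\ge0$ be the order of vanishing of $D(\cdot,c^0)$ at $\bar\sigma$. For $c$ near $c^0$, let $s_1(c),\dots,s_m(c)$ be the zeros of $D(\cdot,c)$ near $\bar\sigma$, with multiplicity. There are $\eps>0$ and a neighbourhood $U$ of $c^0$ such that
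$$
\sum_{\substack{w\in\Wc\\L-1<\ell(w)\le L}}c_w=\sum_{j=1}^m\int_{L-1}^L\e^{s_j(c)t}\frac{\dd t}t+O(\e^{(\bar\sigma-\eps)L})
$$
uniformly for $c\in U$ and $L\ge3$. If $\bar\sigma>0$, the same holds with the sum over $\ell(w)\le L$ and the integral over $[1,L]$.
\end{prop}

\begin{proof}
Write $\partial_sD/D=F+R$, where
$$
F(s)=\sum_{w\in\Wc}\ell(w)c_w\e^{-s\ell(w)},\qquad R(s)=\sum_{w\in\Wc}\sum_{k\ge2}\ell(w)c_w^k\e^{-ks\ell(w)}.
$$

We first bound $R$. We claim that $\Pr(2\bar\sigma,|c^0|^2)<0$. On a non-dominant component the pressure of the doubled potential is at most twice a negative number. On a dominant one, the equilibrium state of the doubled potential has positive entropy, and the variational principle bounds the pressure by minus this entropy. This proves the claim.

So for $c$ near $c^0$ and $\Re s\ge\bar\sigma-2\eps_0$, with $\eps_0$ small, the terms $|c_w\e^{-s\ell(w)}|^2$ are at most $\e^{-\eps'|w|}$, and their sum over the loops with $N$ edges is $O(\e^{-\eps'N})$, for some $\eps'>0$. Hence $R$ is holomorphic and bounded there.

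By Proposition \ref{prop:dolgo} and Lemma \ref{lem:line}, we may decrease $\eps_0$ so that $D(\cdot,c^0)$ has no zero other than $\bar\sigma$ in $\Re s\ge\bar\sigma-2\eps_0$. For $c$ near $c^0$, the only poles of $F$ in $\Re s\ge\bar\sigma-\eps_0$ are then the $s_j(c)$, and the residues are the multiplicities. By Cauchy's estimate, there is an integer $k_0\ge2$ such that $F=O((1+|s|)^{k_0-2})$ on the line $\Re s=\bar\sigma-\eps_0$, and also for $|\Re s-\bar\sigma|\le\eps_0$ with $|\Im s|$ large. We choose $\eps_0$ and $k_0$ to work for $|c^0|$ as well. Put $\eps=\eps_0/4k_0$, and take $U$ so small that, for both $c$ and $|c|$, these zeros are within $\eps$ of $\bar\sigma$.

For $\varphi\in C_c^\infty((L-2,L+1))$, put $\hat\varphi(s)=\int\varphi(t)\e^{st}\dd t$. Fourier inversion and a shift of contour give
\begin{equation}\label{eq:smooth}
\sum_{w\in\Wc}\ell(w)c_w\varphi(\ell(w))=\frac1{2\pi\ii}\int_{\Re s=\bar\sigma+\eps_0}F\hat\varphi\,\dd s
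=\sum_j\hat\varphi(s_j)+O\bigl(\|\varphi\|_{C^{k_0}}\e^{(\bar\sigma-\eps_0)L}\bigr).
\end{equation}
Let $\Delta=\e^{-2\eps L}$, with $L$ large. Take for $t\varphi(t)$ the indicator function of $(L-1,L]$, smoothed at scale $\Delta$. The error in \eqref{eq:smooth} is then $O(\e^{(\bar\sigma-\eps_0/2)L})$.

Removing the smoothing changes the main term by $O(\Delta\e^{(\bar\sigma+\eps)L})$. It changes the left side by at most the sum of $|c_w|$ over the cycles whose length is within $\Delta$ of $L-1$ or $L$. We bound this sum by applying \eqref{eq:smooth} to $|c|$ and to nonnegative bumps of width $O(\Delta)$. The result is $O(\Delta\e^{(\bar\sigma+\eps)L}+\e^{(\bar\sigma-\eps_0/2)L})$.

This proves the first formula. For the second, take $\eps<\bar\sigma$ and sum over unit intervals.
\end{proof}

\section{Proof of Theorem \ref{thm:small}}\label{sec:small}

By \eqref{eq:bij} and Proposition \ref{prop:psi}, $N(\nb,L)$ differs by a uniformly bounded amount from
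$$
N'(\nb,L)=\#\{w\in\Wc:\ \ell(w)\le L,\ \psi(w)=\nb\}.
$$
Let $\Gc_0$ be the subgraph of edges of weight $0$. For a component $\Cc$ of $\Gc_0$, let $h_\Cc$ be the zero of $\Pr(\cdot,1_\Cc)$. It is $0$ if $\Cc$ is elementary, and positive otherwise.

Let $h'_\nb$ be the largest $h_\Cc$ among the components that share a vertex with a loop of weight $\nb$, and put $h_\nb'=0$ if there is none. We prove (a) and (b) with $h'_\nb$ in place of $h_\nb$. It then follows that $h_\nb=h'_\nb$, which takes finitely many values.

\subsection{The case $h_\nb'>0$}
Let $\Ec_\nb$ be the set of edges that lie on some loop of weight $\nb$. For $\zb\in\C^r$, put
$$
c(\zb)_e=\zb^{\psi(e)}1_{\Ec_\nb}(e).
$$
If a component of $\Gc_0$ meets a loop of weight $\nb$, then all its edges lie in $\Ec_\nb$. So these are exactly the components of the support of $c(0)$, and $(h'_\nb,c(0))$ is critical. By Proposition \ref{prop:count} there is $\rho\in(0,1)$ such that, for $|z_j|\le\rho$,
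\begin{equation}\label{eq:gen}
\sum_{w\in\Wc,\ \ell(w)\le L}c(\zb)_w=\int_1^L\sum_{j=1}^m\e^{s_j(\zb)t}\,\frac{\dd t}t+O(\e^{(h'_\nb-\eps)L}).
\end{equation}
There are only finitely many possible sets $\Ec_\nb$. So $\rho$, $\eps$ and the implied constant can be chosen independently of $\nb$.

The numbers $s_j(\zb)-h_\nb'$ are the roots of a Weierstrass polynomial of degree $m$. Their $k$-th power sum is therefore holomorphic in $\zb$, and it is $O(|\zb|^{k/m})$. Hence the coefficient of $\zb^\nb$ in $\sum_j\e^{(s_j(\zb)-h'_\nb)t}$ is a polynomial $P_\nb(t)$ of degree at most $m|\nb|$. It is real, since $D(\bar s,c(\bar\zb))=\overline{D(s,c(\zb))}$.

The coefficient of $\zb^\nb$ on the left of \eqref{eq:gen} is $N'(\nb,L)$. Cauchy's formula gives
\begin{equation}\label{eq:abs}
N(\nb,L)=\int_1^LP_\nb(t)\e^{h'_\nb t}\frac{\dd t}t+O\bigl(\rho^{-|\nb|}\e^{(h'_\nb-\eps)L}\bigr).
\end{equation}
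To turn this into a relative error we need a lower bound.

\begin{lemm}\label{lem:lower}
There are $C,\delta>0$ such that $N'(\nb,L)\ge C^{-1}L^{-2}\e^{h'_\nb(L-C|\nb|)}$ whenever $h_\nb'>0$, $L\ge C$ and $|\nb|\le\delta L$.
\end{lemm}

\begin{proof}
Let $\Cc$ realize $h'_\nb$. By \eqref{eq:zero} and Proposition \ref{prop:count} for $c=1_\Cc$, the component $\Cc$ contains at least $C^{-1}\e^{h_\Cc L'}/L'$ primitive cycles with length in $(L'-1,L']$, for all large $L'$. This settles the case $\nb=0$.

For $\nb\ne0$, let $v$ be a loop of weight $\nb$ based at a vertex $a$ of $\Cc$. After erasing its subloops of weight $0$, we may assume that $|v|\le C|\nb|$. Join the above cycles to $a$ by fixed paths in $\Cc$. This produces at least $C^{-1}\e^{h_\Cc L'}/L'$ loops $y$ at $a$ in $\Cc$ with $\ell(y)=L'+O(1)$.

Take $L'=L-C'|\nb|$ with $C'$ large, and then $\delta$ small. The loops $vy$ have weight $\nb$ and length at most $L$, and $|y|\ge|v|$. Such a loop is primitive, for otherwise $y$ would contain a full period, and a period has nonzero weight. Each cycle arises from $O(L)$ of these loops.
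\end{proof}

For $\delta$ small, the error in \eqref{eq:abs} is thus $O(\e^{-\eps L/2}N(\nb,L))$. In particular $P_\nb$ is nonzero and has positive leading coefficient. This proves (a).

\subsection{The case $h'_\nb=0$}
Every component of $\Gc_0$ met by a loop of weight $\nb$ is now a simple cycle. If $\nb=0$, there are finitely many primitive cycles of weight $\nb$.

Let $\nb\ne0$. A cycle of weight $\nb$ has at most $|\nb|$ edges outside $\Gc_0$. Between two of them, it visits each component at most once and uses each remaining edge at most once. Here a visit is a maximal subpath inside a component, possibly reduced to a vertex. Deleting all full turns made during the visits gives a well defined \emph{reduced} cycle. There are finitely many reduced cycles of weight $\nb$.

Fix one of them. Suppose that it makes $d$ visits, to simple cycles of lengths $\ell_1,\dots,\ell_d$. If $d=0$, it accounts for at most one primitive cycle. If $d\ge1$, inserting $k_i$ turns at the $i$-th visit gives a cycle of length $\sum k_i\ell_i+O(1)$, by \eqref{eq:contr}.

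The group $\mathfrak S$ of rotational symmetries of the reduced cycle permutes the visits freely. The primitive cycles lying over it correspond to the free orbits of $\mathfrak S$ on $\N^d$. The points with nontrivial stabilizer lie in finitely many proper subspaces. So the number of these cycles with length at most $L$ is
$$
\frac{L^d}{|\mathfrak S|\,d!\,\ell_1\cdots\ell_d}+O(L^{d-1}).
$$
Summing over the reduced cycles proves (b). \qed

\begin{lemm}\label{lem:hn}
Let $r=1$, and suppose that some component of $\Sigma\setminus\gamma_\star$ is neither a disc nor an annulus. Then $h_n=h_0>0$ for all large $n\in\Lambda$.
\end{lemm}

\begin{proof}
The lifts of that component are convex. So its fundamental group is a nonabelian free subgroup of $\Gamma$ whose axes cross no wall, and $h_0>0$.

Fix a vertex of a component of $\Gc_0$ that realizes $h_0=\max h_\Cc$. The weights of the loops at this vertex form a subsemigroup of $\N$. It generates the group $\Lambda$, by Proposition \ref{prop:psi} and strong connectedness. Hence it contains all large elements of $\Lambda$.
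\end{proof}

\section{Proof of Theorem \ref{thm:large}}\label{sec:large}

For $\ub\in\C^r$ put $c[\ub]_e=\e^{\ub\cdot\psi(e)}$. For real $\ub$, let $\bar\sigma$ be the zero of $\Pr(\cdot,c[\ub])$. The graph $\Gc$ is strongly connected and non-elementary, so $(\bar\sigma,c[\ub])$ is critical. The leading eigenvalue is simple and $\partial_\sigma\Pr<0$. By Lemma \ref{lem:det}, $\bar\sigma$ is therefore a simple zero of $D(\cdot,c[\ub])$. Proposition \ref{prop:count} shows that $\bar\sigma=\sigma(\ub)$. Thus $\sigma$ is real analytic, and near real points its holomorphic extension is the zero $s_1$.

\subsection{The function $\sigma$}
By \cite[Chapter 4]{PP}, the second derivative of $\sigma$ in a direction $\yb\in\R^r$ is a positive multiple of the asymptotic variance of $\yb\cdot\psi-a\tau$, where $a=\yb\cdot\nabla\sigma(\ub)$. It vanishes only if $\yb\cdot\psi(w)=a\ell(w)$ for all loops $w$.

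In that case $D(s+\ii a,c[\ub+\ii\yb])=D(s,c[\ub])$, and Lemma \ref{lem:line} forces $a=0$. Then $\yb$ is orthogonal to $\Lambda$, so $\yb=0$. Hence the Hessian is positive definite.

The equation $\Pr(\sigma(\ub),c[\ub])=0$ implies that $\ub\cdot\psi(w)\le\sigma(\ub)\ell(w)$ for every loop. With Lemma \ref{lem:periodic}, this gives the first of the inequalities
$$
\max_{\mathbf a\in\Rc}\ub\cdot\mathbf a\ \le\ \sigma(\ub)\ \le\ h+\max_{\mathbf a\in\Rc}\ub\cdot\mathbf a .
$$
The second follows from the definition of $\sigma$. So $\sigma(\ub)-\ub\cdot\mathbf a$ tends to $+\infty$ with $|\ub|$ if $\mathbf a$ is interior to $\Rc$, and it is unbounded below if $\mathbf a\notin\Rc$. As $\nabla\sigma$ is an injective local diffeomorphism, its image is the interior of $\Rc$. Note also that $\sigma\ge h_{\mathbf 0}$ when $h_{\mathbf 0}>0$, by restricting the defining series to $\ib(\gamma)=0$.

\subsection{The saddle point}
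For $\nb/L\in K$ we have $|\nb|\asymp L$. So the exceptions in \eqref{eq:bij} play no role when $L$ is large, and
$$
N(\nb,L)-N(\nb,L-1)=\frac1{(2\pi)^r}\int_{(\R/2\pi\Z)^r}\e^{-(\ub+\ii\yb)\cdot\nb}\sum_{\substack{w\in\Wc\\L-1<\ell(w)\le L}}c[\ub+\ii\yb]_w\ \dd\yb .
$$
For $\nb\in\Lambda$, the integrand is invariant under translation by the annihilator $\Lambda^\perp$, a finite group of order $[\Z^r:\Lambda]$. If $\yb\notin\Lambda^\perp$, then Lemma \ref{lem:line} and Proposition \ref{prop:psi} show that $D(\sigma(\ub),c[\ub+\ii\yb])\ne0$. At such points Proposition \ref{prop:count} applies with $m=0$.

The pair $(\ub,\yb)$ ranges over a compact set. So for some small $y_0,\eps>0$, the last display equals
$$
\frac{[\Z^r:\Lambda]}{(2\pi)^r}\int_{|\yb|\le y_0}\int_{L-1}^L\e^{t\sigma(\ub+\ii\yb)-(\ub+\ii\yb)\cdot\nb}\,\frac{\dd t}t\,\dd\yb+O\bigl(\e^{L(\sigma(\ub)-\eps)-\ub\cdot\nb}\bigr).
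$$
We have
$$
\int_{L-1}^L\e^{st}\frac{\dd t}t=\frac{\e^{sL}}{L}\Bigl(\frac{1-\e^{-s}}s+O(L^{-1})\Bigr).
$$
By the choice of $\ub$,
$$
\sigma(\ub+\ii\yb)-\ii\yb\cdot\nb/L=\sigma(\ub)-\tfrac12\,\yb\cdot\nabla^2\sigma(\ub)\yb+O(|\yb|^3).
$$
Laplace's method gives the first formula. The relative error is $O(L^{-1})$ because the terms of relative order $L^{-1/2}$ are odd in $\yb$.

When $\sigma>0$ on $(\nabla\sigma)^{-1}(K)$, we argue in the same way with the second form of Proposition \ref{prop:count} and the estimate
\begin{equation}\label{eq:li}
\int_1^L\e^{st}\frac{\dd t}t=\frac{\e^{sL}}{sL}\bigl(1+O(L^{-1})\bigr),
\end{equation}
which is uniform on compact subsets of $\{\Re s>0\}$. \qed

\section{The case of a simple geodesic}\label{sec:simple}

Let $r=1$ and let $\gamma_\star$ be simple, so that $\Lambda=q\Z$. For $\delta L\le n\le\alpha L$, with any fixed $\delta>0$, Theorem \ref{thm:simple} follows from Theorem \ref{thm:large} and Stirling's formula. It remains to treat $1\le n\le\delta L$ for a small $\delta$.

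\subsection{The zeros near $z=0$}
Take $c(z)_e=z^{\psi(e)}$ on all edges. The pair $(h_\star,c(0))$ is critical. As in \eqref{eq:abs},
\begin{equation}\label{eq:coef}
N(n,L)=[z^n]\sum_{j=1}^m\int_1^L\e^{s_j(z)t}\frac{\dd t}t+O(\rho^{-n}\e^{(h_\star-\eps)L}),
\end{equation}
where $[z^n]$ denotes the Taylor coefficient. Comparing with \eqref{eq:chaubet} for $n=0$ gives $m=q/p$. If $q=2$, all loops have even weight, so $D(s,c(z))$ is even in $z$.

\emph{The case $p=q$.} Here $m=1$, and $s_1(z)=f(z^p)$ with $f$ holomorphic. The coefficient of $z^p$ in $\e^{(s_1(z)-h_\star)t}$ is $f'(0)t$. So \eqref{eq:chaubet} for $n=p$ gives $f'(0)=a_\star$.

\emph{The case $p=1$, $q=2$.} Here $m=2$. The functions $s_1+s_2-2h_\star$ and $(s_1-s_2)^2$ are holomorphic and even, and they vanish at $0$. Write $(s_1-s_2)^2=4bz^2+O(z^4)$. The coefficient of $z^2$ in $\sum_j\e^{(s_j(z)-h_\star)t}$ is then $bt^2+O(t)$. So \eqref{eq:chaubet} for $n=2$ gives $b=a_\star^2>0$. Hence $(s_1-s_2)^2$ has an odd holomorphic square root. The two zeros are $f(z)$ and $f(-z)$, with $f$ holomorphic and $f'(0)=a_\star$.

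In both cases $f$ is real on the real axis. Since $\sigma(u)$ is the largest real zero of $D(\cdot,c(\e^u))$, we get $\sigma(u)=f(\e^{pu})$ for $u$ near $-\infty$. For $n\in q\N$ and $k=n/p$, formula \eqref{eq:coef} becomes
\begin{equation}\label{eq:coef2}
N(n,L)=\frac qp\,[y^k]\int_1^L\e^{f(y)t}\frac{\dd t}t+O(\rho^{-n}\e^{(h_\star-\eps)L}).
\end{equation}

\subsection{Proof of Theorem \ref{thm:simple}}
Put $y_0=\e^{pu}$. The equation $\sigma'(u)=n/L$ reads $y_0f'(y_0)=k/L$. So $y_0\asymp k/L$, which is small. For complex $y$ in a small disc about $0$ and $|\vartheta|\le\pi$, define
$$
\Psi(y,\vartheta)=\frac{f(y\e^{\ii\vartheta})-f(y)}{yf'(y)}-\ii\vartheta,\qquad V(y)=1+\frac{yf''(y)}{f'(y)}.
$$
Both functions are holomorphic in $y$. We have
$$
\Psi=-\tfrac12V(y)\vartheta^2+O(|\vartheta|^3),\qquad \Psi=\e^{\ii\vartheta}-1-\ii\vartheta+O(|y|\vartheta^2).
$$
In particular $\Re\Psi\le-\vartheta^2/10$ if the disc is small enough. Note also that $V(y_0)=\sigma''(u)/(p\sigma'(u))$.

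Set
$$
J_k(y)=\frac{\sqrt{V(y)}}{2\pi}\int_{-\pi}^\pi\frac{f(y)}{f(y\e^{\ii\vartheta})}\,\e^{k\Psi(y,\vartheta)}\dd\vartheta .
$$
Cauchy's formula on the circle $|y|=y_0$, together with \eqref{eq:li}, gives
\begin{equation}\label{eq:J}
[y^k]\int_1^L\e^{f(y)t}\frac{\dd t}t=\frac{\e^{L\sigma(u)-nu}}{\sigma(u)L}\Bigl(\frac{J_k(y_0)}{\sqrt{V(y_0)}}+O(k^{-1/2}L^{-1})\Bigr).
\end{equation}

By Laplace's method, $J_k(y)=(2\pi k)^{-1/2}+O(k^{-3/2})$, uniformly for $k\ge1$ and for complex $y$ in the disc. The main term does not depend on $y$, and $J_k$ is holomorphic. So the Schwarz lemma yields
$$
J_k(y_0)-J_k(0)=O(y_0k^{-3/2})=O(k^{-1/2}L^{-1}).
$$
Moreover $J_k(0)=k^k\e^{-k}/k!\asymp k^{-1/2}$. Substituting in \eqref{eq:J} gives the main term of Theorem \ref{thm:simple}, with relative error $O(L^{-1})$.

Since $u<0$ and $\sigma(u)\ge h_\star$, this main term is at least $C^{-1}L^{-3/2}\e^{h_\star L}$. So the error in \eqref{eq:coef2} is exponentially smaller when $\delta$ is small. \qed

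\subsection{Proof of Corollary \ref{cor:sqrt}}
The case $n=0$ is \eqref{eq:chaubet}. For $n\ge1$, solving $y_0f'(y_0)=k/L$ to second order gives
$$
L\sigma(u)-nu=Lf(y_0)-k\log y_0=h_\star L+k+k\log\frac{a_\star L}k+b_\star\frac{k^2}L+O\Bigl(\frac{k^3}{L^2}\Bigr).
$$
Also $V(y_0)=1+O(k/L)$ and $\sigma(u)=h_\star+O(k/L)$. Inserting these estimates in Theorem \ref{thm:simple} proves the corollary. \qed

\end{document}
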